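\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Div}{div}

\title[Non-uniqueness for the general Ericksen--Leslie system]{Director-driven non-uniqueness for the general Ericksen--Leslie system with Ginzburg--Landau penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
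De Anna and Wu proved that weak solutions of the penalized general Ericksen--Leslie system are unique in $\TT^2$. We show that in $\TT^3$ the coupling with the director destroys uniqueness, even for a very viscous fluid that starts from rest. For every dissipative choice of Leslie coefficients outside two hyperplanes, and every sufficiently large Newtonian viscosity, a dense set of finite-energy data admits a continuum of solutions. These solutions are unforced, satisfy the energy equality and have a bounded director. Their velocities lie in $L^2_tL^\infty_x\cap L^1_tW^{1,\infty}_x$, a uniqueness class for the Navier--Stokes equations. In $\TT^2$ the same construction shows that uniqueness fails for directors belonging to $H^s$ for every $s<1$. The proof is analytic. It rests on a twisting instability of radial directors, produced by the moving zeros of a log-periodic solution of the heat equation.
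\end{abstract}

\maketitle

\noindent{\bf Keywords.} Ericksen--Leslie system, weak solution, non-uniqueness, discrete self-similarity, principal eigenvalue.

\smallskip
\noindent{\bf AMS subject classification.} 35A02, 35D30, 35Q35, 76A15.

\section{Introduction}

A nematic liquid crystal is a fluid whose molecules tend to share a common orientation. In the theory of Ericksen and Leslie \cite{Er,Le}, this orientation is recorded by a director field. The flow transports, rotates and stretches the director, which in turn exerts a stress on the fluid. Lin and Liu \cite{LL95,LL00} made the theory accessible to energy methods by replacing the unit length constraint with a penalization. This paper is about the uniqueness of the resulting weak solutions.

\subsection{The PDE system}
Let $n\in\{2,3\}$ and $\TT^n=(\R/2\pi\mathbb Z)^n$. The velocity $u$ and the director $d$ take values in $\R^n$ and satisfy
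\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=-\Div(\nabla d\odot\nabla d)+\Div\sigma,\qquad \Div u=0,\\
&\lambda_1\mathcal N+\lambda_2Ad+\Delta d-\nabla_dW(d)=0,\\
&(u,d)|_{t=0}=(u_0,d_0).
\end{aligned}\right.
\end{equation}
Here $(\nabla u)_{ij}=\partial_ju_i$ has symmetric part $A$ and skew part $\omega$. Moreover, $\mathcal N=\partial_td+u\cdot\nabla d-\omega d$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and $W(d)=(|d|^2-1)^2/(4\varepsilon^2)$. The Leslie stress is
\[
\sigma=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2\mathcal N\otimes d+\mu_3d\otimes\mathcal N+\mu_4A+\mu_5Ad\otimes d+\mu_6d\otimes Ad,
\]
and $(\Div\sigma)_i=\partial_j\sigma_{ij}$. Throughout we assume
\begin{equation}\label{coef}
\left\{\begin{aligned}
&\lambda_1=\mu_2-\mu_3<0,\qquad\lambda_2=\mu_5-\mu_6,\qquad\mu_1\ge0,\qquad\mu_4>0,\\
&\text{either}\quad \mu_2+\mu_3=\mu_6-\mu_5\ \text{ and }\ \lambda_2^2\le-\lambda_1(\mu_5+\mu_6),\\
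&\text{or}\quad(\lambda_2-\mu_2-\mu_3)^2<-4\lambda_1(\mu_5+\mu_6).
\end{aligned}\right.
\end{equation}
The identity in the second line is Parodi's relation. These conditions cover all the coefficients allowed in \cite{DW}. Regular solutions obey $\frac{d}{dt}\mathcal E+\mathcal D=0$, where
\begin{align*}
\mathcal E&=\int\tfrac12|u|^2+\tfrac12|\nabla d|^2+W(d)\,dx,\\
\mathcal D&=\int\mu_1(d\cdot Ad)^2+\mu_4|A|^2+(\mu_5+\mu_6)|Ad|^2-\lambda_1|\mathcal N|^2-(\lambda_2-\mu_2-\mu_3)\mathcal N\cdot Ad\,dx\ge0 .
\end{align*}

\subsection{A short review of related work}
Lin and Liu \cite{LL00} constructed global weak solutions in three dimensions when $\lambda_2=0$, in which case $|d|$ obeys a maximum principle. Cavaterra, Rocca and Wu \cite{CRW} removed this restriction. For regular data, strong solutions are global if $\mu_4$ is large in terms of the data \cite{LL00,SL,WXL}. Emmrich and Lasarzik \cite{EmLa} proved weak--strong uniqueness for a penalized model with general Leslie stress. De Anna and Wu \cite{DW} proved uniqueness of finite-energy weak solutions in $\TT^2$. They left the three-dimensional question open, because \eqref{EL} contains the Navier--Stokes equations as the case $d\equiv0$.

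That subsystem is now better understood. Jia and \v Sver\'ak \cite{JS} proposed to obtain non-uniqueness from unstable self-similar solutions. Albritton, Bru\'e and Colombo \cite{ABC,ABC2} achieved this with an external force. Without a force, there are computer-assisted results of Hou, Wang and Yang \cite{HWY} and of Cadiot, Ionescu, Jia and Palasek \cite{CIJP}, and a cascade construction of Hou, Qin, Song and Zhang \cite{HQSZ}. The unforced examples need a singular initial velocity, and their velocities necessarily lie outside the Prodi--Serrin classes. They do not tell whether the liquid crystal coupling is itself compatible with uniqueness.

For the simplified system with the constraint $|d|=1$, Gong, Huang and Li \cite{GHL} proved non-uniqueness in three dimensions. That system is modelled on the harmonic map heat flow, which is non-unique even without a fluid \cite{Co}. Penalization removes this obstruction: without the fluid, the director solves a uniquely solvable Allen--Cahn system.

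\subsection{Goal of this paper}
One might therefore expect uniqueness for \eqref{EL} whenever the velocity is regular. We prove that this is false in $\TT^3$, for generic Leslie coefficients and large viscosity. The initial velocity may vanish, and the initial director may be bounded, smooth away from one point, and a unit constant outside a small ball. The non-uniqueness is created by the coupling of two equations that are separately well posed for these data.

In $\TT^2$ our initial director has a gradient in weak $L^2$. Thus the theorem of \cite{DW} is sharp both in the dimension and in the Sobolev regularity of the director.

\subsection{Plan of the paper}
Section \ref{s:main} states the results and reduces them to two propositions. Section \ref{s:pre} contains the linear preliminaries. The instability is proved in Section \ref{s:scalar} without fluid inertia, and in Section \ref{s:inertia} with it. Section \ref{s:torus} passes to the nonlinear problem on the torus.

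\section{Main Result}\label{s:main}

\subsection{Statement of the main result}

\begin{definition}
Let $n=3$. A \emph{weak solution with bounded director} on $[0,t_*]$ is a pair
\[
u\in C_w([0,t_*];L^2)\cap L^2(0,t_*;H^1),\qquad d\in C_w([0,t_*];H^1)\cap L^2(0,t_*;H^2)\cap L^\infty_{t,x},
\]
which solves \eqref{EL} in distributions and satisfies $\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)$ for all $t$.
\end{definition}

For such a pair $\mathcal N$, $Ad$ and $\sigma$ lie in $L^2_{t,x}$, so it has all the integrability required of weak solutions in \cite{LL00,CRW}.

Write $\hat x=x/|x|$. Let $u_0,d_*\in C^\infty(\TT^n;\R^n)$ be arbitrary, with $\Div u_0=0$. Let $\chi\in C_c^\infty(B_1;[0,1])$ equal $1$ near the origin. Our initial director is
\begin{equation}\label{data}
d_0(x)=\chi(x)\,M\sqrt{\frac{\mu_4}{2|\lambda_1|}}\,\cos(N\log|x|)\,\hat x+(1-\chi(x))\,d_*(x).
\end{equation}

\begin{theorem}[Non-uniqueness in $\TT^3$]\label{t:3d}
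Let $n=3$. Assume \eqref{coef} and
\begin{equation}\label{generic}
\mu_3(\lambda_2-\lambda_1)\neq0 .
\end{equation}
There are $K,M,N>0$, depending only on the ratios $\mu_2:\mu_3:\mu_5:\mu_6$, with the following property. If $\mu_4|\lambda_1|\ge K$, then for every $\varepsilon>0$ and all $u_0,d_*,\chi$ as above, problem \eqref{EL}, \eqref{data} has a continuum of weak solutions with bounded director on a common interval $[0,t_*]$. They belong to $C([0,t_*];L^2\times H^1)$ and satisfy the energy equality on $[0,t_*]$. Moreover:
\begin{enumerate}
\item[(i)] $(u,d)\in C((0,t_*];H^2\times H^3)\cap L^2_{\rm loc}((0,t_*];H^3\times H^4)$;
\item[(ii)] $\|u(t)\|_{L^\infty}\le Ct^{\gamma-1/2}$ for some $\gamma>0$, and $\nabla u\in L^1(0,t_*;L^\infty)$;
\item[(iii)] there is a sequence of times tending to $0$, at each of which the solutions are pairwise distinct.
\end{enumerate}
In particular, the data with infinitely many weak solutions are dense in $L^2_\sigma\times H^1$.
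\end{theorem}

\begin{theorem}[Sharpness in $\TT^2$]\label{t:2d}
Let $n=2$, and assume \eqref{coef} and \eqref{generic}. There are $K,M,N$, with the same dependence, such that for $\mu_4|\lambda_1|\ge K$ problem \eqref{EL}, \eqref{data} has a continuum of distributional solutions satisfying {\rm(i)--(iii)} and
\[
u\in C([0,t_*];L^2)\cap L^2(0,t_*;H^1),\qquad d\in L^\infty_{t,x}\cap C([0,t_*];H^s)\cap L^2(0,t_*;H^{s+1})\quad\text{for all }s<1 .
\]
The same holds if \eqref{generic} is replaced by $\mu_2(\lambda_2+\lambda_1)\ne0$ and $\hat x$ in \eqref{data} by $\hat x^\perp$.
\end{theorem}

\begin{remark}
(1) Under Parodi's relation, \eqref{generic} says that $\mu_2\mu_3\neq0$. This includes the corotational case $\lambda_2=0$, and the family of kinematic transport models with shape parameter $0<\alpha<1$ described in \cite{SL,DW}. The last assertion of Theorem \ref{t:2d} applies to the model coefficients of \cite[Section 2]{DW} with large viscosity.

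(2) For any given $\mu_4$, multiplying $\mu_2,\mu_3,\mu_5,\mu_6$ by a large factor gives both $\mu_4|\lambda_1|\ge K$ and $|d_0|\le1$, provided $|d_*|\le1$. So uniqueness also fails in the maximum principle regime of \cite{LL00}.

(3) Under the coefficient hypotheses of \cite{DW}, the solutions of Theorem \ref{t:3d} continue to global weak solutions, by the periodic version of the existence theorem of \cite{CRW}.

(4) We do not treat small $\mu_4|\lambda_1|$, nor, in three dimensions, the coefficients excluded by \eqref{generic}. The theorems make no claim about smooth initial data.
\end{remark}

\subsection{Proof of the theorems: outline and key idea}

\subsubsection*{Normalization}
Put $\kappa=-1/\lambda_1$ and $\nu=\mu_4/2$. Substitute $u=\kappa\tilde u(\kappa t,x)$ and $d=\sqrt{\kappa\nu}\,\tilde d(\kappa t,x)$, and drop the tildes. Define
\begin{gather*}
\varrho=\frac\kappa\nu=\frac2{\mu_4|\lambda_1|},\qquad a=\frac{1+\kappa\lambda_2}2,\qquad b=a-1,\qquad a'=-\kappa\mu_2,\qquad b'=-\kappa\mu_3=a'-1,\\
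4B=\kappa(\mu_5+\mu_6)+\kappa^2\lambda_2(\mu_2+\mu_3),\qquad\mu=\kappa^2\nu\mu_1,\qquad F(d)=\varepsilon^{-2}(\kappa\nu|d|^2-1)d .
\end{gather*}
After eliminating $\mathcal N$ from the stress and changing the pressure, \eqref{EL} becomes
\begin{equation}\label{norm}
\left\{\begin{aligned}
&\varrho(\partial_tu+u\cdot\nabla u)+\nabla p=\Div\mathsf S_d(\nabla u,h)-(\nabla d)^{\tr}\Delta d,\qquad\Div u=0,\\
&\partial_td+u\cdot\nabla d=h+\mathsf T_d(\nabla u),\qquad h=\Delta d-F(d).
\end{aligned}\right.
\end{equation}
Here, for a matrix $\Xi$ with symmetric part $A$, we write $\mathsf T_d(\Xi)=a\,\Xi d+b\,\Xi^{\tr}d$ and
\[
\mathsf S_d(\Xi,h)=2A+\mu(d\cdot Ad)\,d\otimes d+2B(Ad\otimes d+d\otimes Ad)-a'h\otimes d-b'd\otimes h .
\]
The numbers $a,a',B$ depend only on $\mu_2:\mu_3:\mu_5:\mu_6$, and Parodi's relation means $a=a'$. Since
\[
4B-(a-a')^2=\kappa(\mu_5+\mu_6)-\tfrac14\kappa^2(\lambda_2-\mu_2-\mu_3)^2,
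\]
conditions \eqref{coef} and \eqref{generic} give
\begin{equation}\label{abc}
4B\ge(a-a')^2,\qquad ab'\ne0,\qquad c:=B+aa'=\tfrac14\big(4B-(a-a')^2\big)+\tfrac14(a+a')^2>0 .
\end{equation}

\subsubsection*{A solution at rest}
Let
\[
\bar d(t)=e^{t\Delta}\big(M\cos(N\log|x|)\,\hat x\big)=g(t,|x|)\,\hat x,\qquad T_0=e^{4\pi/N}.
\]
The heat kernel representation shows that
\begin{equation}\label{dbar}
|\nabla^j\bar d(t,x)|\le C_j(\sqrt t+|x|)^{-j},\qquad\bar d(T_0t,\sqrt{T_0}\,x)=\bar d(t,x).
\end{equation}
The force exerted by $\bar d$ is $O(n)$-equivariant. It is therefore radial, hence a gradient. Thus $(0,\bar d)$ solves \eqref{norm} on $\R^n$ with $F=0$.

For a given field $D$, consider the linear system for $w=(v,e)$, with $\Div v=0$,
\begin{equation}\label{lin}
\left\{\begin{aligned}
\varrho\,\partial_tv+\nabla p&=\Div\big[\mathsf S_D(\nabla v,\Delta e)-a'\Delta D\otimes e-b'e\otimes\Delta D\big]-(\nabla D)^{\tr}\Delta e-(\nabla e)^{\tr}\Delta D+\Psi_1,\\
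\partial_te&=\Delta e+\mathsf T_D(\nabla v)-v\cdot\nabla D+\Psi_2 .
\end{aligned}\right.
\end{equation}
For $D=\bar d$ and $\Psi=0$, this is the linearization at $(0,\bar d)$. On a time interval $[1,T]$ we use
\[
\HH^k=H^k_\sigma\times H^{k+1},\qquad\XX^k=C_t\HH^k\cap L^2_t\HH^{k+1},\qquad\YY^k=L^2_t(H^{k-1}\times H^k),
\]
and the dilation $\Theta_T(v,e)=(\sqrt T\,v(\sqrt T\,\cdot),\,e(\sqrt T\,\cdot))$.

Let $H=H^2(\R^n)\times H^3(\R^n)$, and let $\PP$ be the Leray projection acting on the first component. For $z\in H$ define
\[
\LL z=\Theta_{T_0}w(T_0),\quad\text{where $w$ solves \eqref{lin} with }D=\bar d,\ \Psi=0,\ w(1)=\PP z .
\]
By \eqref{dbar}, $\LL^mz=\Theta_Tw(T)$ for $T=T_0^m$.

We call a bounded operator $\LL$ on a separable Hilbert space \emph{unstable} if its spectral radius exceeds $1$ and there is a constant $C_0$, independent of $m\geq1$, such that
\begin{equation}\label{ess}
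\limsup_{j\to\infty}\|\LL^mz_j\|\le C_0\qquad\text{whenever }\|z_j\|\le1\text{ and }z_j\rightharpoonup0 .
\end{equation}

\begin{lemma}\label{l:gap}
Let $\LL$ be unstable. There are $\Lambda>1$, arbitrarily close to $1$, and a finite rank projection $P\ne0$ commuting with $\LL$, such that $\LL$ is invertible on the range of $P$ and
\[
\Lambda^{-m}\|\LL^m(I-P)\|\to0,\qquad\Lambda^m\|\LL^{-m}P\|\to0\qquad(m\to\infty).
\]
Moreover, given $C_1$, for large $m$ every operator within distance $C_1$ of $\LL^m$ has spectral radius greater than $1$.
\end{lemma}

The main step of the paper is the following.

\begin{prop}\label{p:inst}
Assume \eqref{abc}. There are $M,N,\varrho_0>0$, depending only on $n,a,a',B$, such that $\LL$ is unstable for all $0<\varrho\le\varrho_0$ and $\mu\ge0$.
\end{prop}

\subsubsection*{Passage to the torus}
In the normalized variables, set $D=\chi\bar d+(1-\chi)d_*$, so that $D(0)=d_0$. For $\ell\in\{T_0^{-j/2}:j\ge0\}$, define on $\TT_\ell=\ell^{-1}\TT^n$
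\[
U_\ell(x)=\ell u_0(\ell x),\qquad D_\ell(t,x)=D(\ell^2t,\ell x).
\]
Under this scaling \eqref{norm} keeps its form, with $\ell^2F$ in place of $F$. Note that $D_\ell=\bar d$ on a ball of radius comparable to $1/\ell$.

Choose $\vartheta\in C_c^\infty(\R^n)$, equal to $1$ near $0$, with $\sum_{k\in\mathbb Z^n}\vartheta^2(x+2\pi k)=1$. Define $\mathsf E_\ell:\HH^2(\TT_\ell)\to H$ and $\mathsf R_\ell:H\to\HH^2(\TT_\ell)$ by
\[
\mathsf E_\ell w=\vartheta(\ell\,\cdot)\,w,\qquad\mathsf R_\ell z=\PP\sum_{k\in\mathbb Z^n}\big(\vartheta(\ell\,\cdot)\,z\big)(\cdot+2\pi k/\ell).
\]
These maps are bounded uniformly in $\ell$, and $\mathsf R_\ell\mathsf E_\ell=I$.

\begin{prop}\label{p:step}
There is a constant $C_1$ with the following property. For each $m\ge1$ and $T=T_0^m$, there are $\delta,\ell_*,C>0$ such that, for $\ell\le\ell_*$ and $\|z\|_H\le\delta$, the rescaled system has a solution $(U_\ell,D_\ell)+w$ on $[1,T]\times\TT_\ell$ with
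\[
w(1)=\mathsf R_\ell z,\qquad\|w\|_{\XX^2}\le C(\|z\|+\ell^{1/2}),\qquad\mathsf E_{\sqrt T\ell}\,\Theta_Tw(T)=\LL^mz+\GG_\ell(z).
\]
The remainder satisfies $\|\GG_\ell(0)\|\le C\ell^{1/2}$ and $\operatorname{Lip}\GG_\ell\le C_1$.
\end{prop}

The Lipschitz constant need not be small. What matters is that it does not grow with $m$, whereas the spectral gap of $\LL^m$ does.

\begin{proof}[Proof of Theorems \ref{t:3d} and \ref{t:2d}]
Take $M,N,\varrho_0$ from Proposition \ref{p:inst} and put $K=2/\varrho_0$. Apply Lemma \ref{l:gap} with $\Lambda<T_0^{1/4}$. Fix $m$ so large that $\mathsf A=\LL^m$ and $\Gamma=\Lambda^m$ satisfy
\[
\|\mathsf A(I-P)\|\le\frac\Gamma2,\qquad\|\mathsf A^{-1}P\|\le\frac1{2\Gamma},\qquad\Gamma\ge2C_1(\|P\|+3).
\]
Let $\ell_j=\ell_0T^{-j/2}$, with $\ell_0$ small. For $\xi$ in the range of $P$, consider the equations
\begin{equation}\label{LP}
z_j=\mathsf A^{-j}\xi+\sum_{i=j+1}^\infty\mathsf A^{i-j-1}(I-P)\GG_{\ell_i}(z_i)-\sum_{i=1}^j\mathsf A^{i-j-1}P\,\GG_{\ell_i}(z_i),\qquad j\ge0 .
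\end{equation}
In the norm $\sup_j\Gamma^j\|z_j\|$, the two sums act on the sequence $(\GG_{\ell_i}(z_i))$ with operator norm at most $(\|P\|+3)/\Gamma$. Also $\|\GG_{\ell_i}(0)\|\le C\ell_0^{1/2}\Gamma^{-i}$, because $\Gamma<T^{1/4}$. Hence, for $\|\xi\|\le\delta/4$ and small $\ell_0$, the right side of \eqref{LP} is a contraction of the ball of radius $\delta$. Its fixed point satisfies
\begin{equation}\label{orbit}
z_j=\mathsf Az_{j+1}+\GG_{\ell_{j+1}}(z_{j+1}),\qquad\|z_j\|\le\delta\Gamma^{-j},\qquad Pz_0=\xi .
\end{equation}

For $j\ge1$, let $w_j$ be given by Proposition \ref{p:step} with $\ell=\ell_j$ and $z=z_j$. Then $\|w_j\|_{\XX^2}\le C\Gamma^{-j}$. Applying $\mathsf R_{\ell_j}$ to \eqref{orbit} gives $w_j(1)=\Theta_Tw_{j+1}(T)$. After undoing the scalings, the pieces therefore join into a solution $(u,d)=(u_0+v,D+e)$ on $(0,\ell_0^2]\times\TT^n$ with the regularity (i). Its value at time $\ell_j^2$ determines $z_j$, and hence determines $\xi$ by \eqref{orbit}. This proves (iii).

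On $I_j=[\ell_j^2,\ell_{j-1}^2]$, scaling and the embedding $H^2\subset L^\infty$ give
\begin{align*}
\sup_{I_j}\big(\ell_j\|v\|_{L^\infty}+\|e\|_{L^\infty}\big)+\|\nabla v\|_{L^1(I_j;L^\infty)}&\le C\Gamma^{-j},\\
\|(v,e)\|_{L^\infty(I_j;L^2\times H^1)}+\|(v,e)\|_{L^2(I_j;H^1\times H^2)}&\le C\ell_j^{(n-2)/2}\Gamma^{-j}.
\end{align*}
The first line shows that $d$ is bounded and gives (ii), with $\gamma=\log\Gamma/\log T$. By the second, $(v,e)$ lies in the energy class and tends to $0$ in $L^2\times H^1$ as $t\to0$.

By \eqref{dbar} and dominated convergence, $D\in C_tW^{1,p}\cap L^2_tW^{2,p}$ up to $t=0$, for every $1<p<n$. For $n=2$, the Sobolev embedding gives the regularity in Theorem \ref{t:2d}. For $n=3$ we take $p=2$. The energy equality holds between positive times by (i), and extends to $t=0$ by continuity in $L^2\times H^1$. Replacing $\chi$ by $\chi(\cdot/r)$ gives $\|d_0-d_*\|_{H^1}=O(r^{1/2})$, which proves the density statement.

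Finally, let $n=2$. For traceless symmetric $A$ and vectors $x,y$ we have
\[
Ax^\perp=-(Ax)^\perp,\qquad x^\perp\otimes y^\perp=(x\cdot y)I-y\otimes x .
\]
Hence $d\mapsto d^\perp$ transforms \eqref{norm} into the same system, with a new pressure and with $(a,b,a',b')$ replaced by $(-b,-a,-b',-a')$. The condition $ab'\ne0$ becomes $ba'\ne0$, that is, $\mu_2(\lambda_2+\lambda_1)\ne0$.
\end{proof}

\begin{remark}
Deducing non-uniqueness from an unstable scale-invariant solution is the strategy of \cite{JS,ABC}, and \eqref{LP} is the usual Lyapunov--Perron formula. The new ingredient is the instability. Twisting perturbations of $\bar d$ involve no pressure, and for $\varrho=0$ they obey a \emph{scalar} parabolic equation. Its potential is a multiple of $\partial_t\log(1+cg^2)$. Near a moving zero of $g$, this potential has opposite signs on the two sides. A positive solution gains by concentrating on the favourable side, whatever the sign and size of $ab'\neq0$.
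\end{remark}

\section{Preliminaries: Spectral Gap and Linear Estimates}\label{s:pre}

\subsection{Proof of Lemma \ref{l:gap}}
Let $\Pi_j$ project onto the first $j$ vectors of an orthonormal basis. By \eqref{ess}, $\limsup_j\|\LL^m(I-\Pi_j)\|\le C_0$. Thus every power of $\LL$ is within distance $C_0$ of the compact operators, and the essential spectral radius is at most $1$; see \cite{Nu}. Outside the closed unit disc, the spectrum consists of isolated eigenvalues of finite multiplicity.

Choose $\Lambda>1$, below the spectral radius, so that the circle of radius $\Lambda$ misses the spectrum. Let $P$ be the Riesz projection for the spectrum outside this circle; it preserves real vectors. The two limits follow from the spectral radius formula.

These limits imply that the resolvent of $\LL^m$ is $O(\Lambda^{-m})$ on the circle of radius $\Lambda^m$. For large $m$, this circle therefore misses the spectrum of every operator in the ball of radius $C_1$ about $\LL^m$. The exterior Riesz projection is continuous on that ball, so it remains nonzero. \qed

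\subsection{Energy estimates}
Direct computation gives
\begin{equation}\label{coer}
\mathsf S_d(\Xi,h):\Xi+h\cdot\big(h+\mathsf T_d(\Xi)\big)=2|A|^2+\mu(d\cdot Ad)^2+\big(4B-(a-a')^2\big)|Ad|^2+|h+(a-a')Ad|^2 .
\end{equation}
For bounded $d$, the right side controls $|A|^2+|h|^2$.

We identify $\TT_\ell$ with a cube centred at $0$ and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Both $D=\bar d$ and $D=D_\ell$ satisfy
\begin{equation}\label{decay}
|D|+\langle x\rangle\sum_{j=1}^5|\nabla^jD|\le C\qquad\text{for }t\ge1,\text{ uniformly in }\ell .
\end{equation}

\begin{lemma}\label{l:energy}
Let $D=\bar d$ on $\R^n$, or $D=D_\ell$ on $\TT_\ell$. For $k=0,1,2$, data in $\HH^k$ and $\Psi\in\YY^k$, system \eqref{lin} has a unique solution in $\XX^k$, and
\begin{equation}\label{maxreg}
\|w\|_{\XX^k}+\|\partial_tw\|_{\YY^k}\le C_T\big(\|w(1)\|_{\HH^k}+\|\Psi\|_{\YY^k}\big).
\end{equation}
If $k=2$ and $\Psi=0$, then also
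\begin{equation}\label{LY}
\|\Theta_Tw(T)\|_{\HH^2}\le C_0\|w(1)\|_{\HH^2}+C_T\Big(\int_1^T\mathcal R_2\,dt\Big)^{1/2},
\end{equation}
where $\mathcal R_j=\int\langle x\rangle^{-1}\big(\sum_{i\le j}|\nabla^iv|^2+\sum_{i\le j+1}|\nabla^ie|^2\big)dx$. The constants do not depend on $\ell$, and $C_0$ does not depend on $T$.
\end{lemma}

\begin{proof}
Put $E_j=\varrho\|\nabla^jv\|_{L^2}^2+\|\nabla^{j+1}e\|_{L^2}^2$. Apply $\nabla^j$ to \eqref{lin} with $\Psi=0$, and test with $(\nabla^jv,-\Delta\nabla^je)$. The terms in which $D$ is not differentiated form the expression \eqref{coer}. They control $E_{j+1}$, since $\Div v=0$. Every other term contains a derivative of $D$, and at most one factor $\nabla^{j+1}v$ or $\nabla^{j+2}e$. By \eqref{decay} and Young's inequality, there is $c_0>0$ with
\begin{equation}\label{Ej}
E_j'+2c_0E_{j+1}\le C\mathcal R_j,\qquad j=0,1,2 .
\end{equation}
The second equation of \eqref{lin} also gives $\|\partial_te\|_{L^2}^2\le C(E_1+\mathcal R_0)$.

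These computations are a G\aa rding inequality with pivot space $\HH^k$ and form domain $\HH^{k+1}$. Existence, uniqueness and \eqref{maxreg} follow from Lions' theorem for coercive evolution problems \cite[Chapter 3]{LM}.

Multiply \eqref{Ej} by $(c_0t)^j/j!$ and add. The terms from differentiating $t^j$ are absorbed by the dissipation at the preceding level. Hence
\[
\sum_{j=0}^2T^jE_j(T)+\int_1^TE_1\,dt\le C\|w(1)\|_{\HH^2}^2+C_T\int_1^T\mathcal R_2\,dt .
\]
By the bound on $\partial_te$, the same estimate holds for $T^{-1}\|e(T)\|_{L^2}^2$. Finally,
\[
\|\Theta_Tw(T)\|_{\HH^2}^2\le CT^{1-n/2}\Big(T^{-1}\|e(T)\|_{L^2}^2+\sum_{j=0}^2T^jE_j(T)\Big),
\]
and $n\ge2$. This proves \eqref{LY}.
\end{proof}

By a \emph{test pair} we mean a smooth, compactly supported pair whose first component is divergence free.

\begin{lemma}\label{l:null}
Let $w_j$ solve \eqref{lin} on $[1,T]$ with $\Psi=0$, either on $\R^n$ with $D=\bar d$, or on $\TT_{\ell_j}$ with $D=D_{\ell_j}$ and $\ell_j\to0$. Suppose that $\|w_j(1)\|_{\HH^2}\le1$, and that $w_j(1)$ tends to zero against every test pair. Then $\limsup_j\|\Theta_Tw_j(T)\|_{\HH^2}\le C_0$. In particular, $\LL$ satisfies \eqref{ess}.
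\end{lemma}

\begin{proof}
By \eqref{maxreg} and the Aubin--Lions lemma, every subsequence has a further subsequence converging in $L^2_t(H^2\times H^3)_{\rm loc}$. The limit inherits the global bounds \eqref{maxreg}. It solves \eqref{lin} on $\R^n$ with $D=\bar d$ and zero data, so it vanishes. Since $\langle x\rangle^{-1}$ tends to $0$ at infinity, the last term in \eqref{LY} tends to $0$.
\end{proof}

\section{Instability without Inertia}\label{s:scalar}

\subsection{Twisting perturbations}
Fix a skew matrix $J\neq0$, and write $r=|x|$ and $\tau=J\hat x$. A \emph{twist field} is a pair
\[
v=r\,\Omega(t,r)\,\tau,\qquad e=f(t,r)\,\tau .
\]
Put $S=r\partial_r\Omega$ and $\Delta_1=\partial_r^2+\frac{n-1}r\partial_r-\frac{n-1}{r^2}$. Then
\[
\nabla v=\Omega J+S\,\tau\otimes\hat x,\qquad\Delta e=(\Delta_1f)\tau,\qquad\Delta\bar d=(\Delta_1g)\hat x=g_t\,\hat x .
\]
Since $a-b=1$, we get $\mathsf T_{\bar d}(\nabla v)-v\cdot\nabla\bar d=agS\tau$. The bracket in \eqref{lin} equals $\Sigma\,\tau\otimes\hat x+\Sigma^*\hat x\otimes\tau$, where
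\[
\Sigma=(1+Bg^2)S-a'g\Delta_1f-b'g_tf,\qquad\Sigma^*=\Sigma+g\Delta_1f-g_tf .
\]
Its divergence is $\big(\partial_r\Sigma+\frac{n-1}r\Sigma+\frac1r\Sigma^*\big)\tau$. The remaining force is
\[
-(\nabla\bar d)^{\tr}\Delta e-(\nabla e)^{\tr}\Delta\bar d=\frac1r(g_tf-g\Delta_1f)\,\tau=\frac1r(\Sigma-\Sigma^*)\,\tau .
\]
Thus, on twist fields, the linearized system reduces to
\begin{equation}\label{twist}
\varrho\,r\,\partial_t\Omega=r^{-n}\partial_r(r^n\Sigma),\qquad\partial_tf=\Delta_1f+agS,
\end{equation}
with zero pressure. Both the linearized operator and $1-\Delta$ map twist fields to twist fields. We may therefore apply Lions' theorem in this closed subspace, and by uniqueness the evolution preserves it.

For $\varrho=0$, the only square integrable stress is $\Sigma=0$. Solving for $S$ and recalling that $c=B+aa'$, we obtain
\begin{equation}\label{scalar}
\frac{1+Bg^2}{1+cg^2}\,\partial_tf=\Delta_1f+\frac{ab'}{2c}\,\partial_t\log(1+cg^2)\;f .
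\end{equation}
Regard $f/r$ as a radial function on $\R^{n+2}$. For $t\ge1$, it solves a uniformly parabolic equation whose coefficients are smooth and bounded with all derivatives. Hence the datum $f(1,r)=re^{-r^2}$ gives a classical solution that is positive for $r>0$ and decays rapidly together with its derivatives.

\begin{prop}\label{p:scalar}
Assume \eqref{abc}. There are $M,N$ for which this solution satisfies
\[
\big\|f(T_0^m,T_0^{m/2}\,\cdot)\big\|_{L^2(r^{n-1}dr)}\ge c_1e^{c_2m}\qquad(m\ge1)
\]
with some $c_1,c_2>0$.
\end{prop}

\subsection{A planar model}
For large $N$, the function $g$ locally resembles the temperature wave generated by a periodically heated wall. We first study \eqref{scalar} with this wave in place of $g$. Set
\[
q=\frac{ab'}c\neq0,\qquad\beta_\infty=\frac{2B}c\ge0,\qquad\beta(G)=\beta_\infty+\frac{2-\beta_\infty}{1+G^2}>0 .
\]
For $x,s\in\R$ and $M_1>0$, let
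\[
\theta=x+s,\qquad G=M_1e^x\cos\theta,\qquad Q=q\,\partial_s\log(1+G^2),\qquad\beta=\beta(G).
\]
On $I=(-1,R+1)$ consider the periodic eigenvalue problem
\begin{equation}\label{eig}
\beta(\phi_s+\gamma_0\phi)=\phi_{xx}+Q\phi,\qquad\phi|_{\partial I}=0,\qquad\phi(s+2\pi,\cdot)=\phi(s,\cdot).
\end{equation}
Its coefficients are smooth and $\beta$ is positive. By the Krein--Rutman theorem and Hopf's lemma \cite{He}, there is a real $\gamma_0$ with a classical solution $\phi$ that is positive in $I$ and has $\phi_x\ne0$ on $\partial I$.

\begin{lemma}\label{l:planar}
One can choose $R$ and $M_1$ so that $\gamma_0>0$.
\end{lemma}

It is known that oscillation in time tends to raise principal eigenvalues \cite{HSV}. Here we need a gain that outweighs the Dirichlet boundary, although $Q$ is concentrated near the zeros of $G$ and $\beta$ may be very small away from them. We use a logarithmic test in the manner of Donsker and Varadhan \cite{DV}.

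\begin{proof}
Constants $C$ in this proof depend only on $q$ and $\beta_\infty$, and unmarked integrals are over $0<x<R$. Let $R\ge1$ and $|\delta|\le\frac12$, with $q\delta<0$. Define
\[
\zeta=\sin\frac{\pi x}R,\qquad\varphi=\zeta^2(1+\delta\sin2\theta),\qquad\mathfrak m(s)=\int\beta\varphi,\qquad\mathsf z=\frac1{1+G^2},\qquad\eta=\sup_s\int\mathsf z .
\]
For fixed $R$, we have $\eta\to0$ as $M_1\to\infty$.

\smallskip
\emph{Step 1: a lower bound for $\gamma_0$.} Put $Y=(\partial_x-\partial_s)(\beta\varphi)$, so that $\mathfrak m'=-\int Y$. The function
\[
\mathsf j=-\beta\varphi+\int_0^xY-\frac{\int Y}{\mathfrak m}\int_0^x\beta\varphi
\]
vanishes at $x=0$ and $x=R$, and satisfies $\partial_s(\beta\varphi/\mathfrak m)=-\mathsf j_x/\mathfrak m$.

The function $V=\log\phi$ is smooth on $[0,R]$ and solves $\beta(V_s+\gamma_0)=V_{xx}+V_x^2+Q$. Multiply by $\varphi/\mathfrak m$ and integrate by parts over $(0,R)$ and one period. This gives
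\begin{equation}\label{DVineq}
\begin{aligned}
2\pi\gamma_0&=\int_0^{2\pi}\frac1{\mathfrak m}\int\big[\varphi V_x^2+(\mathsf j-\varphi_x)V_x+Q\varphi\big]\,dx\,ds\\
&\ge\int_0^{2\pi}\frac1{\mathfrak m}\int\Big[Q\varphi-\frac{(\mathsf j-\varphi_x)^2}{4\varphi}\Big]dx\,ds .
\end{aligned}
\end{equation}
We show that the last inner integral is positive for every $s$.

\smallskip
\emph{Step 2: the gain.} Let $L=\log(M_1^{-2}e^{-2x}+\cos^2\theta)$. Then $Q=qL_s=q(L_x+2\mathsf z)$. As $M_1\to\infty$, $L$ tends to $\log\cos^2\theta$ in $L^1(0,R)$, uniformly in $s$. Therefore
\[
\int Q\varphi=-q\int\varphi_x\log\cos^2\theta+o(1).
\]
We have $\varphi_x=2\delta\zeta^2\cos2\theta+O(1/R)$. The periodic function $\cos2\theta\,\log\cos^2\theta$ has mean $1$, while $\zeta^2$ has integral $R/2$ and total variation $2$. Hence, uniformly in $s$,
\begin{equation}\label{gain}
\int Q\varphi\ge|q\delta|R-C-o(1)\qquad(M_1\to\infty).
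\end{equation}

\smallskip
\emph{Step 3: the cost.} We claim that
\begin{equation}\label{flux}
|\mathsf j|\le C(|\delta|+\eta+\mathsf z)\,\zeta .
\end{equation}
Note that $(\partial_x-\partial_s)G=G$, $(\partial_x-\partial_s)\theta=0$, and $|G\beta'(G)|+|\beta-\beta_\infty|\le C\mathsf z$. So $Y_1=Y-\beta_\infty(\zeta^2)'$ satisfies
\[
|Y_1|\le\beta_\infty|\delta|\,|(\zeta^2)'|+C\mathsf z\zeta,
\]
and
\[
\mathsf j=(\beta_\infty\zeta^2-\beta\varphi)+\int_0^xY_1-\frac{\int Y_1}{\mathfrak m}\int_0^x\beta\varphi .
\]
Suppose $x\le R/2$, so that $\zeta$ increases on $(0,x)$. The first two terms then obey \eqref{flux}. For the third there are two cases.

If $\beta_\infty>0$, then $\beta$ is bounded above and below. Thus $\mathfrak m^{-1}\int_0^x\beta\varphi\le C\zeta(x)^2$, while $|\int Y_1|\le C(|\delta|+\eta)$.

If $\beta_\infty=0$, then $\beta=2\mathsf z$, and the Cauchy--Schwarz inequality gives $|\int Y_1|\le C\sqrt{\eta\,\mathfrak m}$. The integral $\int_0^x\beta\varphi$ is bounded both by $\mathfrak m$ and by $C\eta\zeta(x)^2$, hence by $C\sqrt{\eta\,\mathfrak m}\,\zeta(x)$.

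In both cases the third term obeys \eqref{flux}. For $x\ge R/2$, replace both integrals $\int_0^x$ by $-\int_x^R$, which leaves $\mathsf j$ unchanged, and argue in the same way.

Since $\varphi\ge\zeta^2/2$ and $|\varphi_x|\le C(|\delta|+R^{-1})\zeta$, estimate \eqref{flux} yields
\[
\int\frac{(\mathsf j-\varphi_x)^2}{4\varphi}\le C\big(\delta^2R+\eta^2R+\eta+R^{-1}\big).
\]
Together with \eqref{gain}, this bounds the last inner integral in \eqref{DVineq} from below by $(|q\delta|-C\delta^2)R-C-o(1)$. Choose first $|\delta|$ small, then $R$ large, and finally $M_1$ large.
\end{proof}

We next turn $\phi$ into a subsolution that survives perturbation. Let $\psi=\phi^{\,p}$ with $p\in(1,2)$. By \eqref{eig},
\[
\psi_{xx}+Q\psi-\beta\psi_s=\phi^{p-2}\Big[\big(p\gamma_0\beta-(p-1)Q\big)\phi^2+p(p-1)\phi_x^2\Big].
\]
The function $\phi^2+\phi_x^2$ has a positive minimum on $\R\times\bar I$. For $p$ close to $1$, there is therefore $c_3>0$ such that
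\begin{equation}\label{sub}
\psi_{xx}+Q\psi-\beta\psi_s\ge c_3\big(\psi+|\psi_x|+|\psi_s|\big)\qquad\text{in }\R\times I .
\end{equation}

\subsection{Proof of Proposition \ref{p:scalar}}
Write $N=4k^2$, $X=kr/\sqrt t$ and $s=2k^2\log t$. By scaling,
\[
e^{t\Delta}\big(|x|^{iN}\hat x\big)=e^{is}Z_k(X)\,\hat x,\qquad\Delta_1Z_k+\frac X{2k^2}Z_k'=2iZ_k,
\]
and $g=M\operatorname{Re}(e^{is}Z_k)$. The function $Z_k$ is bounded and not identically zero. It is therefore a multiple of the series $\sum_{j\ge0}\alpha_jX^{2j+1}$, where
\[
\alpha_0=1,\qquad(2j+2)(2j+2+n)\,\alpha_{j+1}=\Big(2i-\frac{2j+1}{2k^2}\Big)\alpha_j .
\]
As $k\to\infty$, this series converges locally uniformly in $\mathbb C$ to a nonzero multiple of $X^{1-n/2}I_{n/2}((1+i)X)$. The modified Bessel function satisfies $I_{n/2}(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$ in $|\arg z|\le\pi/3$.

Put $X=X_0+x$ with $x\in\bar I$. Taking first $X_0$ and then $k$ large, we can make
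\[
\Big\|\frac{Z_k(X_0+x)}{Z_k(X_0)}-e^{(1+i)x}\Big\|_{C^1(\bar I)}+\frac1{X_0}+\frac{X_0}{k^2}
\]
as small as we wish. Set $M=M_1/(\sqrt c\,|Z_k(X_0)|)$ and translate $s$ by $\arg Z_k(X_0)$. Then $\widetilde G=\sqrt c\,g$ is as close as we wish to $G$ in $C^1(\R\times\bar I)$.

In these variables, \eqref{scalar} reads
\[
\beta(\widetilde G)\,\partial_*f=f_{xx}+\frac{n-1}Xf_x-\frac{n-1}{X^2}f+q\,\partial_*\log(1+\widetilde G^2)\,f,\qquad\partial_*=\partial_s-\frac X{4k^2}\partial_x .
\]
Its coefficients are uniformly close to those of the planar model. By \eqref{sub}, $e^{\gamma_1s}\psi$ is a subsolution for some $\gamma_1>0$. It vanishes on $\partial I$, whereas $f$ is positive on $\bar I$. The comparison principle gives $f\ge c_4e^{\gamma_1s}\psi$ for all $t\ge1$, with $c_4>0$. Since $s$ increases by $2\pi$ when $t$ is multiplied by $T_0$, the proposition follows. \qed

\section{Proof of Proposition \ref{p:inst}}\label{s:inertia}

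Fix $M,N$ as in Proposition \ref{p:scalar}. Let $|\cdot|_0$ be the norm of $L^2(r^{n-1}dr)$, and put $|f|_1^2=|f_r|_0^2+(n-1)|f/r|_0^2$. Let $\mathcal K$ be the Hilbert space of pairs $(y,f)$ with squared norm $|y|_0^2+|f|_0^2+|f|_1^2$.

For $\varrho>0$, let $\LL_\varrho$ be the rescaled period map of \eqref{twist}, acting on $(\sqrt\varrho\,r\Omega,f)\in\mathcal K$. For $\varrho=0$, let
\[
\LL_0\big(y,f(1,\cdot)\big)=\big(0,f(T_0,\sqrt{T_0}\,\cdot)\big),
\]
where $f$ solves \eqref{scalar}. We compare these operators in three steps. Throughout, $T=T_0^m$.

\smallskip
\emph{Step 1: a uniform estimate.} For every $\varrho\ge0$,
\begin{equation}\label{twen}
\frac12\frac d{dt}\big(\varrho|r\Omega|_0^2+|f|_1^2\big)+\int\big[(1+Bg^2)S^2+(a-a')gS\Delta_1f+(\Delta_1f)^2\big]r^{n-1}dr=b'\!\int g_tfS\,r^{n-1}dr .
\end{equation}
By \eqref{abc}, the bracket is at least $S^2+(\Delta_1f+\frac12(a-a')gS)^2$. It thus controls $S^2+(\Delta_1f)^2$. In particular, Lions' theorem also applies to \eqref{scalar}, so $\LL_0$ is well defined and bounded.

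Since $|g_t|\le C\langle r\rangle^{-2}$, the argument for \eqref{LY} gives
\begin{equation}\label{LY0}
\|\LL_\varrho^mz\|\le C_0\|z\|+C_T\Big(\int_1^T|\langle r\rangle^{-2}f|_0^2\,dt\Big)^{1/2}.
\end{equation}
Both constants are independent of $\varrho\ge0$, and $C_0$ is independent of $m$.

\smallskip
\emph{Step 2: weakly vanishing directors.} Let $\varrho_j\ge0$ tend to $0$. Let $\|z_j\|\le1$, and suppose that the second component of $z_j$ tends weakly to $0$. We claim that
\begin{equation}\label{null0}
\limsup_j\|\LL_{\varrho_j}^mz_j\|\le C_0 .
\end{equation}
By \eqref{twen} and Gr\"onwall's lemma, $S_j$, $\Delta_1f_j$ and $\partial_tf_j$ are bounded in $L^2((1,T);L^2(r^{n-1}dr))$, and $\varrho_jr\Omega_j\to0$. Any weak limit of $\Sigma_j$ is square integrable and satisfies $\partial_r(r^n\Sigma)=0$. Since $r^{-n}$ is not square integrable at the origin, $\Sigma=0$.

Any limit of $f_j$ therefore solves \eqref{scalar} with zero data, and so vanishes. By local compactness, the last term of \eqref{LY0} tends to $0$. This proves \eqref{null0}. Taking $\varrho_j=0$ and using Proposition \ref{p:scalar}, we see that $\LL_0$ is unstable.

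\smallskip
\emph{Step 3: fixed directors.} For a fixed $z$ with zero first component, we claim that $\LL_\varrho^mz\to\LL_0^mz$ as $\varrho\to0$.

Let $f_0$ be the corresponding solution of \eqref{scalar}, and let $S_0$ be its shear, determined by $\Sigma=0$. Given $\eta>0$, choose $S^\eta\in C_c^\infty((1,T)\times(0,\infty))$ within distance $\eta$ of $S_0$ in $L^2$. Put $\Omega^\eta=-\int_r^\infty S^\eta(t,r')\,dr'/r'$.

The pair $(\Omega^\eta,f_0)$ solves \eqref{twist} up to three errors: a stress $(1+Bg^2)(S^\eta-S_0)$, a source $ag(S^\eta-S_0)$ in the second equation, and a body force $\varrho r\partial_t\Omega^\eta$. Also $\Omega^\eta$ vanishes at $t=1$ and $t=T$. The energy estimate for the difference from the true solution gives
\[
\|\LL_\varrho^mz-\LL_0^mz\|\le C_T\big(\eta+C_\eta\sqrt\varrho\big),
\]
which proves the claim.

\smallskip
\emph{Conclusion.} Let $\varrho_j\to0$ and $\|z_j\|\le1$. After passing to a subsequence, the second component of $z_j$ has a weak limit $f$. Apply Step 3 to $z=(0,f)$ and Step 2 to $(z_j-z)/2$. This shows that
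\[
\limsup_{\varrho\to0}\|\LL_\varrho^m-\LL_0^m\|\le4C_0\qquad\text{for every }m .
\]
By the last assertion of Lemma \ref{l:gap}, there is $\varrho_0>0$ such that $\LL_\varrho$ has spectral radius greater than $1$ for $0<\varrho\le\varrho_0$. The coefficient $\mu$ does not appear in \eqref{twist}, so $\varrho_0$ does not depend on it.

For fixed $\varrho$, the norm of $\mathcal K$ is equivalent to the $\HH^0$ norm of the twist field. Applying \eqref{maxreg} successively with $k=0,1,2$ shows that one period maps $\HH^0$ boundedly into $\HH^2$. Hence $\|\LL_\varrho^{m+1}\|\le C\|\LL^m\|$ for all $m$, and $\LL$ has spectral radius greater than $1$. Property \eqref{ess} was proved in Lemma \ref{l:null}. \qed

\begin{remark}
Condition \eqref{generic} is necessary for this mechanism. If $b'=0$, the energy in \eqref{twen} decreases. If $a=0$, then $f$ solves the heat equation.
\end{remark}

\section{Proof of Proposition \ref{p:step}}\label{s:torus}

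\subsection{The linear part}
Define $\mathsf A_\ell z=\mathsf E_{\sqrt T\ell}\Theta_Tw(T)$, where $w$ solves \eqref{lin} on $\TT_\ell$ with $D=D_\ell$, $\Psi=0$ and $w(1)=\mathsf R_\ell z$. We show that
\begin{equation}\label{close}
\limsup_{\ell\to0}\|\mathsf A_\ell-\LL^m\|\le C_2,\qquad\text{with $C_2$ independent of $m$.}
\end{equation}

First let $z=\PP z$ be fixed, and let $(w,p)$ be the corresponding solution on $\R^n$. Test pairs are dense in $\HH^k(\R^n)$, and gradients of test functions are dense among $H^1$ gradient fields. Given $\eta>0$, we can therefore find smooth $(w^\eta,p^\eta)$, compactly supported in $x$ and with divergence free velocity, such that
\[
\|w-w^\eta\|_{\XX^2}+\|\partial_t(w-w^\eta)\|_{\YY^2}+\|\nabla(p-p^\eta)\|_{L^2_tH^1}\le\eta .
\]
This pair solves \eqref{lin} with a compactly supported source of size $O(\eta)$ in $\YY^2$. For small $\ell$ we may regard it as a pair on $\TT_\ell$. Indeed, $D_\ell=\bar d$ on its support, and the maps $\mathsf E$ and $\mathsf R$ leave it unchanged. By \eqref{maxreg}, $\|\mathsf A_\ell z-\LL^mz\|\le C_T\eta$. Thus $\mathsf A_\ell z\to\LL^mz$.

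Now let $\ell_j\to0$ and $\|z_j\|\le1$, and assume that $z_j\rightharpoonup z$. Put $z_j'=z_j-\PP z$. Both $\PP z_j'$ and $\mathsf R_{\ell_j}z_j'$ tend to zero against test pairs. By Lemma \ref{l:null}, the upper limits of $\|\LL^mz_j'\|$ and $\|\mathsf A_{\ell_j}z_j'\|$ are bounded independently of $m$. Together with the convergence on $\PP z$, this proves \eqref{close}.

\subsection{The remaining terms}
Substitute $(U_\ell,D_\ell)+w$ in the rescaled system. The result is \eqref{lin} with $D=D_\ell$ and a source $\Psi_\ell(w)$, polynomial in $w$ and its derivatives. We claim that, after absorbing a gradient into the pressure,
\begin{equation}\label{source}
\|\Psi_\ell(0)\|_{\YY^2}\le C_T\ell^{1/2},\qquad\|\Psi_\ell(w)-\Psi_\ell(w')\|_{\YY^2}\le C_T\big(\ell+\|w\|_{\XX^2}+\|w'\|_{\XX^2}\big)\|w-w'\|_{\XX^2}
\end{equation}
for $w,w'$ in the unit ball of $\XX^2$.

For the first bound, consider the elastic force
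\[
\mathcal F(D)=\Div\mathsf S_D(0,\Delta D)-(\nabla D)^{\tr}\Delta D .
\]
We have $\mathcal F(\bar d)=\nabla\bar p$ for a radial function $\bar p$, normalized to vanish on $|x|=1$. On the original torus, $(\partial_t-\Delta)D$ and $\mathcal F(D)-\nabla(\chi\bar p)$ vanish near the origin. By \eqref{dbar}, they are bounded with all spatial derivatives, uniformly in $t>0$. After rescaling they are $O(\ell^2)$.

Every other term of $\Psi_\ell(0)$ contains $\nabla U_\ell$ or $\ell^2F(D_\ell)$, or equals $-U_\ell\cdot\nabla D_\ell$. Since $\ell\le C\langle x\rangle^{-1}$ on $\TT_\ell$, all these terms, and the derivatives required in $\YY^2$, are bounded by $C\ell\langle x\rangle^{-1}$. For $n\le3$, the $L^2(\TT_\ell)$ norm of this function is $O(\ell^{1/2})$.

For the second bound, the linear terms of $\Psi_\ell$ come from $U_\ell$ or $\ell^2F$, so their coefficients are $O(\ell)$ together with their derivatives. For the nonlinear terms, recall that $H^2(\TT_\ell)$ is an algebra, uniformly in $\ell$. Each nonlinear term in the stress or in the director equation contains at most one factor $\nabla v$ or $\Delta e$, and this factor lies in $L^2_tH^2$. The other unknown factors are among $v,e,\nabla e$, and lie in $L^\infty_tH^2$. The same applies to $v\cdot\nabla v$ and $(\nabla e)^{\tr}\Delta e$. All these products lie in $L^2_tH^2$, so the divergence of the stress lies in $L^2_tH^1$. This proves \eqref{source}.

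By \eqref{maxreg}, \eqref{source} and the contraction principle, for small $\delta$ and $\ell$ there is a solution $w$ with $w(1)=\mathsf R_\ell z$ and $\|w\|_{\XX^2}\le C_T(\|z\|+\ell^{1/2})$. It is a Lipschitz function of $z$. Using \eqref{maxreg} and \eqref{source} again, the map
\[
z\longmapsto\mathsf E_{\sqrt T\ell}\Theta_Tw(T)-\mathsf A_\ell z
\]
has size $O(\ell^{1/2})$ at $z=0$, and Lipschitz constant at most $C_T(\delta+\ell^{1/2})$. We make this constant at most $1$ by decreasing $\delta$ and $\ell_*$. In view of \eqref{close}, the proposition holds with $C_1=C_2+2$. \qed

\end{document}
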